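\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nv}{\nabla_{\!v}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}

\begin{document}

\title[Hypocoercivity and spectral Ricci bounds]{Hypocoercivity of Langevin-type dynamics on abstract manifolds: the sharp spectral curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

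\begin{abstract}
We study how much control of the curvature is needed for hypocoercivity of Langevin and fibre lay-down dynamics on a complete $n$-dimensional manifold. Assume a Poincar\'e inequality and the usual bound on the Hessian of the potential~$\Phi$. We prove exponential decay, with a computable rate, as soon as $-\theta\Delta+\Ric$ is bounded from below for some $\theta<n/(n-1)$ on an explicit sublevel set of $|\nabla\Phi|$. Elsewhere the curvature is arbitrary. The constant $n/(n-1)$ is optimal in every dimension, since decay fails at the endpoint. In particular the theorem of Grothaus and Mertin, which is stated without a curvature hypothesis, needs one. On closed surfaces we also show that the fibre lay-down process with weak noise~$\sigma$ relaxes at the optimal rate $\sigma^2/4$, whatever the metric and the potential.
\end{abstract}

\maketitle

\section{Introduction}

Hypocoercivity explains how noise acting on the velocities alone drives a mechanical system to equilibrium at exponential speed. The model case is the Langevin equation in $\R^n$,
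\[
 \mathrm{d}x_t=v_t\dd t,\qquad
 \mathrm{d}v_t=-\nabla\Phi(x_t)\dd t-\gamma v_t\dd t+\sqrt{2\gamma}\dd W_t .
\]
The standard hypotheses are a Poincar\'e inequality for $e^{-\Phi}\dd x$, with spectral gap~$\Lambda$, and the bound $|\Hess\Phi|\le c(1+|\nabla\Phi|)$, see \cite{Vil09,DMS15,GS14}. M.~Grothaus and M.\,C.~Mertin \cite{GM20} formulated this equation and its unit speed analogue, the fibre lay-down model, on a complete Riemannian manifold. Their main result \cite[Theorem~3.2]{GM20} asserts exponential decay in $L^2$ under the same two hypotheses, with no assumption on the curvature. (We always refer to the arXiv version.) The verification of their condition (H4) invokes a Euclidean a priori estimate for second derivatives. On a manifold that estimate involves the Ricci tensor, and we shall see that the assertion itself can fail. This raises the question of the right geometric hypothesis.

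The other results known to us use pointwise curvature bounds. F.~Baudoin and C.~Tardif \cite{BT16} treat spherical velocities under a bounded curvature tensor, and C.~Villani \cite{Vil26} treats compact manifolds. Closest to this article are the works of A.~Eberle and F.~L\"orler \cite{EL24} and of X.~Ye, Y.~Wang and Z.~Zhang \cite{YWZ26}. They carry the Euclidean theory of \cite{CLW23}, see also \cite{FLL26,EL26}, over to manifolds with $\Ric+\Hess\Phi\ge-K$, where the rate is of order $\gamma\Lambda/(\Lambda+K+\gamma^2)$.

We replace the pointwise bound by a lower bound on the Schr\"odinger operator $-\theta\Delta+\Ric$. This hypothesis becomes weaker as $\theta$ grows, and it allows the Ricci curvature to be unbounded from below. It is familiar in geometric analysis, where thresholds such as $(n-1)/(n-2)$ occur, see \cite{LW06,CR18,AX24}. For hypocoercivity the threshold turns out to be $n/(n-1)$.

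Several tools are borrowed. We bound $L^{-1}$, where $L$ is the generator, as in \cite{BFLS22,Cha23,EL26}. We pass to the semigroup by means of the velocity reversal, whose use is inspired by \cite{HHS11,Sun26}. Where the potential is flat we combine Bochner's formula with a refined Kato inequality. Where it is steep we use a kinetic form of the Lyapunov criterion of \cite{BBCG08}. The counterexample rests on the principle that conductance limits the speed of lifted processes \cite{CLP99}.

The results of this article are the following.
\begin{itemize}
\item Under the hypotheses of \cite{GM20} on the potential, the Langevin dynamic is hypocoercive if a spectral Ricci bound with $\theta<n/(n-1)$ holds on $\{|\nabla\Phi|<R\}$, for an explicit $R$. If $|\nabla\Phi|\to\infty$, no curvature hypothesis is needed. See Theorem~\ref{thm:main}.
\item For an arbitrary $C^2$ potential with a Poincar\'e inequality, the rate $\gamma\Lambda/(\Lambda+K+\gamma^2)$ persists, with dimension-free constants, under a spectral bound on the Bakry--\'Emery tensor. See Theorem~\ref{thm:general}.
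\item For $\theta=n/(n-1)$ exponential decay fails, in every dimension $n\ge2$. See Theorem~\ref{thm:counter}.
\item The first result also holds for the fibre lay-down model, without the compatibility relation imposed in \cite[Theorem~4.1]{GM20}. On closed surfaces the rate at weak noise is at least $\sigma^2/4$, independently of $\Lambda$, $c$ and the curvature. This value is optimal, and there is no such bound for $n\ge3$. See Theorems~\ref{thm:fld} and~\ref{thm:surface}.
\end{itemize}
We do not claim that the spectral bound is necessary on an individual manifold. The range of $\sigma$ in Theorem~\ref{thm:surface} comes from a compactness argument and is not explicit.

\section{Preliminaries}

We first fix the position space and the two generators.

\begin{condition}[Position manifold (M)]
$(M,g)$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. The potential $\Phi\in C^2(M)$ is such that $m=e^{-\Phi}\vol$ is a probability measure.
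\end{condition}

By completeness there are $\zeta_j\in C_c^\infty(M;[0,1])$ with $\zeta_j\to1$ pointwise and $|\nabla\zeta_j|\le1/j$. Tensors carry the Frobenius norm, and $\dv_mZ=\dv Z-\langle\nabla\Phi,Z\rangle$. Let $\mathcal H$ be the geodesic spray, and let $\nv$, $\Delta_v$ be the gradient and Laplacian along the fibres of a bundle $Q\to M$ with fibre measure~$\nu$. For $\gamma>0$ put $L=\gamma S+X$ in the following two cases.
\begin{itemize}
\item \emph{Langevin dynamic:} $Q$ is the tangent bundle, $\nu$ is standard Gaussian, $S=\Delta_v-\langle v,\nv\rangle$ and $X=\mathcal H-\langle\nabla\Phi,\nv\rangle$.
\item \emph{Fibre lay-down model:} $Q$ is the unit tangent bundle, $\nu$ is uniform, $S=\Delta_v$ and $X=\mathcal H-\frac1{n-1}\langle\nabla\Phi,\nv\rangle$.
\end{itemize}
After rescaling the velocity, the Langevin operator of \cite{GM20} is $\beta^{-1/2}L$ with $\gamma=\alpha\sqrt\beta$. The fibre lay-down operator there is $L$ with $\gamma=\sigma^2/2$.

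Let $\mu(\mathrm dx,\mathrm dv)=m(\mathrm dx)\nu(\mathrm dv)$. Let $H=L^2(Q,\mu)$ be real, with scalar product $(\cdot,\cdot)$, and let $H_0=\{1\}^\perp$. The symbol $\|\cdot\|$ denotes all $L^2$-norms with respect to $\mu$ or $m$. We write $P$ for the fibrewise average and $Jf(x,v)=f(x,-v)$. The even and odd parts of $f$ under $J$ are $f_\ev$ and $f_\od$. Finally, $D_0=\{f-(f,1):f\in C_c^\infty(Q)\}$.

In both models $X$ preserves $\mu$, $JX=-XJ$ and $JS=SJ$. For $f\in D_0$,
\begin{equation}\label{eq:ibp}
 (Lf,\psi)=-(f,X\psi)-\gamma(\nv f,\nv\psi)
\end{equation}
whenever $\psi$ is locally Lipschitz, has compact support in $x$, and grows polynomially in $v$ together with its derivatives. Moreover,
\begin{equation}\label{eq:fibre}
 \|f-Pf\|\le\|\nv f\|,\qquad \bigl\||v|f\bigr\|\le\sqrt{2n}\,\|f\|+2\|\nv f\| .
\end{equation}
The first inequality is the Poincar\'e inequality of $\nu$. The second is trivial on spheres, and for Gaussian $\nu$ it follows from $\int|v|^2f^2\dd\nu=\int(nf^2+2f\langle v,\nv f\rangle)\dd\nu$.

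Let $Z$ be a compactly supported Lipschitz vector field, and let $\omega=1$ or $\omega=(1+|v|^2)^{-1/2}$. Testing against functions of $x$ gives
\begin{equation}\label{eq:PX}
 PX\bigl(\omega\langle Z,v\rangle\bigr)=\tau_\omega\dv_mZ,\qquad \tau_\omega=\frac1n\int\omega|v|^2\dd\nu>0 .
\end{equation}

\subsection{General hypocoercivity method}

\begin{condition}[Data conditions (D)]\hfill
\begin{itemize}
\item[(D1)] The closure $(L,D(L))$ of $(L,C_c^\infty(Q))$ generates a sub-Markovian contraction semigroup $(T_t)_{t\ge0}$ on $H$.
\item[(D2)] $L^*=JLJ$, and $1\in D(L)$ with $L1=0$.
\item[(D3)] $-(Lf,f)=\gamma\|\nv f\|^2\ge\gamma\|f_\od\|^2$ for all $f\in D(L)$.
\end{itemize}
\end{condition}

\begin{condition}[Hypocoercivity condition (H)]
There is $s>0$ such that $\|Lf\|\ge s\|f\|$ for all $f\in D_0$.
\end{condition}

\begin{lemma}[Modified entropy]\label{lem:entropy}
Assume (D) and (H), and let $0<\lambda\le\gamma/2$ with $\lambda<s$. Then $L+\lambda$ is invertible on $H_0$, and
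\[
 \mathcal F(f)=\|f\|^2-\lambda\bigl(J(L+\lambda)^{-1}f,f\bigr)
 \quad\text{satisfies}\quad
 \bigl|\mathcal F(f)-\|f\|^2\bigr|\le\frac{\lambda}{s-\lambda}\|f\|^2 .
\]
For $f\in H_0$ and $f_t=e^{\lambda t}T_tf$, the function $t\mapsto\mathcal F(f_t)$ is nonincreasing. In particular, if $s\le\gamma$, then $\|T_t\|_{H_0\to H_0}\le\sqrt3\,e^{-st/3}$.
\end{lemma}

\begin{proof}
By (D1) and (D2), $H_0$ is invariant, $D_0$ is a core for $L$ on $H_0$, and $J(L+\lambda)$ is self-adjoint on $H_0$. By (H) we have $\|J(L+\lambda)f\|\ge(s-\lambda)\|f\|$. Hence this operator is invertible, and $J(L+\lambda)^{-1}$ is self-adjoint with norm at most $1/(s-\lambda)$. For $f\in D(L)\cap H_0$, condition (D3) and $\gamma\ge2\lambda$ give
\begin{equation}\label{eq:norm}
 \frac{\mathrm d}{\mathrm dt}\|f_t\|^2\le2\lambda\bigl(\|f_t\|^2-2\|(f_t)_\od\|^2\bigr)=2\lambda(Jf_t,f_t).
\end{equation}
The right-hand side is the derivative of $\lambda(J(L+\lambda)^{-1}f_t,f_t)$. This proves monotonicity, which extends to $H_0$ by density. For $\lambda=s/3$ we have $\frac12\|f\|^2\le\mathcal F(f)\le\frac32\|f\|^2$, whence the last claim.
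\end{proof}

\subsection{Spectral Ricci bounds}

Let $\varrho(x)$ be the least eigenvalue of $\Ric$ at $x$. For $N\in(n,\infty]$ let $\varrho_N(x)$ be the least eigenvalue of
\[
 \Ric_N=\Ric+\Hess\Phi-\frac{\mathrm d\Phi\otimes\mathrm d\Phi}{N-n}.
\]
For an open set $U\subseteq M$ and $\theta,K\ge0$ we consider the unweighted and the weighted bound
\begin{align}
 \int\bigl(\theta|\nabla\phi|^2+(\varrho+K)\phi^2\bigr)\dd\vol&\ge0\qquad\text{for all }\phi\in C_c^\infty(U),\label{eq:SR}\\
 \int\bigl(\theta|\nabla\phi|^2+(\varrho_N+K)\phi^2\bigr)\dd m&\ge0\qquad\text{for all }\phi\in C_c^\infty(U).\label{eq:SRN}
\end{align}
Both extend to Lipschitz functions with compact support in $U$. Denote the symmetric and antisymmetric parts of $\nabla Z$ by $\nabla^sZ$ and $\nabla^aZ$.

\begin{lemma}[Deformation tensor]\label{lem:korn}
Assume \eqref{eq:SRN} with $k=\sqrt{\theta(1-1/N)}<1$. Then every Lipschitz vector field $Z$ with compact support in $U$ satisfies
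\[
 (1-k)\|\nabla^sZ\|\le2\|\dv_mZ\|+3\|\nabla^aZ\|+\sqrt K\,\|Z\| .
\]
\end{lemma}

\begin{proof}
Put $w=\dv_mZ$ and $E^2=|\nabla^sZ|^2+\langle\nabla\Phi,Z\rangle^2/(N-n)$. For smooth $Z$ we have Bochner's identity
\[
 \dv_m(\nabla_ZZ)-Zw=|\nabla^sZ|^2-|\nabla^aZ|^2+(\Ric+\Hess\Phi)(Z,Z).
\]
We integrate it, pass to Lipschitz $Z$ by density, and use \eqref{eq:SRN} with $\phi=|Z|$. This gives
\begin{equation}\label{eq:boch}
\begin{aligned}
 \|E\|^2&=\|w\|^2+\|\nabla^aZ\|^2-\int\Ric_N(Z,Z)\dd m\\
 &\le\|w\|^2+\|\nabla^aZ\|^2+\theta\bigl\|\nabla|Z|\bigr\|^2+K\|Z\|^2 .
\end{aligned}
\end{equation}
Let $e_1,\dots,e_n$ be the eigenvalues of $\nabla^sZ$, with $|e_1|$ maximal. Then $|\nabla|Z||\le|e_1|+|\nabla^aZ|$. Since $w-e_1=\sum_{i\ge2}e_i-\langle\nabla\Phi,Z\rangle$, the Cauchy--Schwarz inequality yields $E^2\ge e_1^2+(e_1-w)^2/(N-1)$. The triangle inequality in $\R^2$ then gives
\[
 |e_1|\le\sqrt{1-1/N}\,E+|w|/\sqrt N ,
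\]
which is also true for $N=\infty$. Insert this into the square root of \eqref{eq:boch} and absorb $k\|E\|$. The claim follows because $\theta<2<N$ and $|\nabla^sZ|\le E$.
\end{proof}

\section{Hypocoercivity for geometric Langevin dynamics}\label{sec:langevin}

\begin{condition}[Potential conditions (P)]\hfill
\begin{itemize}
\item[(P1)] \emph{Poincar\'e inequality:} for some $\Lambda>0$, $\Lambda\Var_m(u)\le\|\nabla u\|^2$ for all $u\in C_c^\infty(M)$, and hence for all $u\in W^{1,2}(m)$.
\item[(P2)] \emph{Hessian bound:} $|\Hess\Phi|\le c(1+|\nabla\Phi|)$ for some $c\ge0$.
\end{itemize}
\end{condition}

\begin{theorem}[Hypocoercivity of the geometric Langevin dynamic]\label{thm:main}
Assume (M) and (P), and put
\[
 R=3+144\,c\bigl(\sqrt n+3c/\sqrt\Lambda\bigr).
\]
Suppose that \eqref{eq:SR} holds on $U=\{|\nabla\Phi|<R\}$ for some $\theta<n/(n-1)$ and some $K$. Then for all $\gamma>0$, $f\in H$ and $t\ge0$,
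\begin{equation}\label{eq:decay}
 \|T_tf-(f,1)\|\le\sqrt3\,e^{-\kappa t}\|f-(f,1)\| ,
\end{equation}
where $\kappa=\gamma/(C(1+\gamma^2))$ and $C$ is computable in terms of $n,\Lambda,c,\theta,K$.
\end{theorem}

If $U$ is relatively compact, for instance if $|\nabla\Phi|\to\infty$ at infinity, then \eqref{eq:SR} holds with $\theta=0$ and some $K$. In that case decay holds on every complete manifold, however fast the curvature grows.

We deduce Theorem~\ref{thm:main} from a statement which does not involve (P2). It splits $M$ into a part with a curvature bound and a part with a confining vector field.

\begin{condition}[Geometric conditions (G)]
There are an open set $U$, an $\ell$-Lipschitz function $\eta\colon M\to[0,1]$ and a $C^1$ vector field $Y$ near $\supp\eta$ with the following properties.
\begin{itemize}
\item[(G1)] \emph{Curvature:} $\supp(1-\eta)\subseteq U$, and \eqref{eq:SRN} holds with $k=\sqrt{\theta(1-1/N)}<1$.
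\item[(G2)] \emph{Confinement:} on $\supp\eta$ we have $\dv_mY\le-1$, $|Y|\le a$ and $|\nabla Y|+|\nabla\Phi||Y|\le b$.
\item[(G3)] \emph{Overlap:} $8a\ell q\le1$, where $q=1+\ell/\sqrt\Lambda$.
\end{itemize}
\end{condition}

\begin{theorem}[General potentials]\label{thm:general}
Assume (M), (P1) and (G). Then \eqref{eq:decay} holds for the Langevin dynamic with
\[
 \kappa=\frac{\gamma}{C_nq^4(c_1^2+\gamma^2c_2^2)},\qquad
 c_1=b+\frac{1+\sqrt{K/\Lambda}}{1-k},\qquad c_2=a+\frac1{\sqrt\Lambda},
\]
where $C_n$ depends only on $n$. In particular, suppose that (M) and (P1) hold, and that \eqref{eq:SRN} holds on $U=M$ with $k<1$. Then \eqref{eq:decay} holds with
\begin{equation}\label{eq:global}
 \kappa=\frac{(1-k)^2\,\gamma\Lambda}{C(\Lambda+K+\gamma^2)},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The pointwise bound $\Ric+\Hess\Phi\ge-K$ is the case $\theta=0$, $N=\infty$ of \eqref{eq:global}.

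\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:general}]
Put $R_0=R/3\ge1$ and
\[
 \eta=\min\bigl\{1,(|\nabla\Phi|/R_0-1)^+\bigr\},\qquad Y=2\nabla\Phi/|\nabla\Phi|^2 .
\]
By (P2), $\eta$ is Lipschitz with $\ell=3c$. On $\supp\eta$ we have $|\nabla\Phi|\ge R_0$, so that $|\nabla Y|=2|\Hess\Phi|/|\nabla\Phi|^2\le4c/R_0$ and $\dv_mY\le4\sqrt n\,c/R_0-2\le-1$. Thus (G2) holds with $a=2/R_0$ and $b=3$. Also $8a\ell q=48c(1+3c/\sqrt\Lambda)/R_0\le1$, which is (G3).

Clearly $\supp(1-\eta)\subseteq U$. Choose $\theta'>\theta$ and a finite $N>n$ with $\theta'<N/(N-1)$. On $U$ we have $\varrho_N\ge\varrho-c(1+R)-R^2/(N-n)$ and
\[
 \theta\bigl|\nabla\phi-\tfrac12\phi\nabla\Phi\bigr|^2\le\theta'|\nabla\phi|^2+\frac{\theta\theta'R^2}{4(\theta'-\theta)}\,\phi^2 .
\]
Hence \eqref{eq:SR}, applied to $\phi e^{-\Phi/2}$, gives \eqref{eq:SRN} with $\theta'$ and an explicitly enlarged $K$. This is (G1).
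\end{proof}

\subsection{Data conditions}

\begin{lemma}[Conditions (D1)--(D3)]\label{lem:data}
Under (M), both models satisfy (D).
\end{lemma}

\begin{proof}
The operator $L$ is dissipative on $C_c^\infty(Q)$. To prove essential m-dissipativity we follow \cite{HN05}. First let $\Phi$ be smooth, and let $f\in H$ be orthogonal to $(1-L)C_c^\infty(Q)$. Then $(1-\gamma S+X)f=0$. The vertical fields and $X$ satisfy the bracket condition, so $f$ is smooth by \cite{Hor67}. For $\xi\in C_c^\infty(Q)$, testing with $\xi^2f$ gives
\[
 \|\xi f\|^2+\gamma\|\nv(\xi f)\|^2=\gamma\|f\nv\xi\|^2+\int f^2\xi\,X\xi\dd\mu .
\]
Take $\xi=\zeta_j(x)\chi(|v|/r)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1]$. The right-hand side is at most $j^{-1}\|f\|\,\||v|\xi f\|+O_j(1/r)$. By \eqref{eq:fibre} and Young's inequality, $\|\xi f\|^2\le C_{n,\gamma}j^{-2}\|f\|^2+O_j(1/r)$. Letting $r\to\infty$ and then $j\to\infty$ shows $f=0$.

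For $\Phi\in C^2$ choose a smooth $\Phi_0$ with $|\Phi-\Phi_0|+|\nabla(\Phi-\Phi_0)|\le1$. Let $L_0$ be its generator and $\|\cdot\|_0$ the associated equivalent norm. For $z>0$ and $f\in C_c^\infty(Q)$,
\[
 \|(L-L_0)f\|_0\le\|\nv f\|_0\le(\gamma z)^{-1/2}\|(z-L_0)f\|_0 .
\]
By a Neumann series, $(z-L)C_c^\infty(Q)$ is dense if $\gamma z>1$. So the closure of $L$ generates a contraction semigroup. The inequality $(Lf,(f-1)^+)\le0$ holds on the core and passes to $D(L)$. It implies the sub-Markov property, see \cite[Proposition~I.4.3]{MR92}.

We have $JLJ\subseteq L^*$ and both operators are m-dissipative, so they coincide. Since $(Lf,1)=0$ on the core, $L^*1=0$ and thus $L1=0$. Finally, (D3) follows from \eqref{eq:ibp}, \eqref{eq:fibre} and $\|f_\od\|\le\|f-Pf\|$.
\end{proof}

\subsection{Hypocoercivity conditions}\label{sec:H}

Assume (M), (P1) and (G). Fix $f\in D_0$ with $\|f\|=1$ and put
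\[
 h=Pf,\qquad\varepsilon=\|Lf\|,\qquad d=\|\nv f\|,\qquad\mathcal E=c_1d+c_2(\varepsilon+\gamma d).
\]
Then $\gamma d^2\le\varepsilon$, $\|f-h\|\le d$ and $1-d^2\le\|h\|^2\le1$.

\begin{lemma}[Region with a curvature bound]\label{lem:flat}
We have $\|h\|^2\le2q\|\eta h\|+15q\,\mathcal E$.
\end{lemma}

\begin{proof}
The function $h$ is smooth and has mean zero. By (P1) and the Lax--Milgram theorem there is $u\in W^{1,2}(m)$ with $-\dv_m\nabla u=h$ and $\|\nabla u\|\le\Lambda^{-1/2}$. By local elliptic regularity $u\in C^2(M)$. Put $\chi_j=\zeta_j(1-\eta^2)$ and $Z=\chi_j\nabla u$. This field is Lipschitz with compact support in $U$, and
\[
 -\dv_mZ=\chi_jh-\langle\nabla\chi_j,\nabla u\rangle,\qquad
 |\nabla^aZ|\le|\nabla\chi_j||\nabla u|,\qquad|\nabla\chi_j|\le2\ell\eta+1/j .
\]
For large $j$, both $\|\dv_mZ\|$ and $\|\nabla^aZ\|$ are at most $2q$. Lemma~\ref{lem:korn} gives $\|\nabla^sZ\|\le10qc_1$.

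Let $\psi=\langle Z,v\rangle$. Then $X\psi=\nabla^sZ(v,v)-\langle\nabla\Phi,Z\rangle$. Hence $PX\psi=\dv_mZ$ and $\|(1-P)X\psi\|=\sqrt2\,\|\nabla^sZ\|$. By \eqref{eq:ibp},
\begin{equation}\label{eq:test}
\begin{aligned}
 -(h,PX\psi)&=(Lf,\psi)+\gamma(\nv f,\nv\psi)+\bigl(f-h,(1-P)X\psi\bigr)\\
 &\le(\varepsilon+\gamma d)\|Z\|+d\,\|(1-P)X\psi\|\le15q\,\mathcal E .
\end{aligned}
\end{equation}
As $j\to\infty$ the left-hand side tends to
\[
 \|h\|^2-\|\eta h\|^2+2\int\eta h\langle\nabla\eta,\nabla u\rangle\dd m
 \ge\|h\|^2-\|\eta h\|^2-2(q-1)\|\eta h\| .
\]
Since $\|\eta h\|\le1$, the claim follows.
\end{proof}

In the other region we test the equation against $\psi f$ instead of $\psi$. No elliptic equation has to be solved, and so the curvature does not enter.

\begin{lemma}[Region of confinement]\label{lem:steep}
If $d\le1$, then $\|\eta h\|\le2a\ell+C_n\sqrt{\mathcal E}$.
\end{lemma}

\begin{proof}
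Put $\eta_j=\zeta_j\eta$, $Z=\eta_j^2Y$ and $\psi=\omega\langle Z,v\rangle$ with $\omega=(1+|v|^2)^{-1/2}$. Then $|\psi|$ and $|\nv\psi|$ are at most $|Z|\le a$. For large $j$, (G2) and (G3) give $|\nabla Z|\le b+1\le c_1$, so that
\[
 |X\psi|\le|v||\nabla Z|+|\nabla\Phi||Z|\le c_1(1+|v|).
\]
Integration by parts yields
\[
 -\frac12\int f^2X\psi\dd\mu=(Lf,\psi f)+\gamma\int\psi|\nv f|^2\dd\mu+\gamma(\nv f,f\nv\psi)\le2a(\varepsilon+\gamma d).
\]
By \eqref{eq:fibre},
\[
 \Bigl|\int(f^2-h^2)X\psi\dd\mu\Bigr|\le c_1\|f-h\|\,\bigl\|(1+|v|)(f+h)\bigr\|\le C_nc_1d .
\]
Combining these bounds with \eqref{eq:PX} and (G2), we obtain
\[
 \|\eta_jh\|^2-2a(\ell+1/j)\|\eta_jh\|\le-\int h^2\dv_mZ\dd m\le C_n\mathcal E .
\]
Let $j\to\infty$ and solve the quadratic inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\mathcal E\le1/2$, then $d\le1/2$ because $c_1\ge1$. The two lemmas and (G3) then give
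\[
 \tfrac34\le\|h\|^2\le4a\ell q+C_nq\sqrt{\mathcal E}\le\tfrac12+C_nq\sqrt{\mathcal E}.
\]
So in any case $\mathcal E\ge1/(C_nq^2)$. Put $\Theta=c_1^2/\gamma+\gamma c_2^2$ and note that $\Theta\ge c_2$. From $d\le\sqrt{\varepsilon/\gamma}$ we get $\mathcal E\le2\sqrt{\varepsilon\Theta}+\varepsilon\Theta$. Thus (H) holds with $s=1/(C_nq^4\Theta)$, and $s\le\gamma$ if we take $C_n\ge1$. Lemmas~\ref{lem:data} and~\ref{lem:entropy} give \eqref{eq:decay}.

If $U=M$, take $\eta=0$ and $a=b=\ell=0$. Then Lemma~\ref{lem:steep} is not needed and all constants are absolute. This gives \eqref{eq:global}.
\end{proof}

\section{Hypocoercivity for the fibre lay-down model}

\begin{theorem}[Hypocoercivity of the geometric fibre lay-down dynamic]\label{thm:fld}
Theorem~\ref{thm:main} also holds for the fibre lay-down model. More generally, assume (M), (P1), (G) and $G=\sup_U|\nabla\Phi|<\infty$. Then the first assertion of Theorem~\ref{thm:general} holds for this model, with $c_1$ replaced by $c_1+G/\sqrt\Lambda$.
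\end{theorem}

\begin{proof}
Only two points of Section~\ref{sec:H} change, both in Lemma~\ref{lem:flat}. Now $PX\psi=\frac1n\dv_mZ$ by \eqref{eq:PX}, and
\[
 X\psi=\nabla^sZ(v,v)-\tfrac1{n-1}\bigl\langle\nabla\Phi,Z-\langle Z,v\rangle v\bigr\rangle .
\]
Hence $\|(1-P)X\psi\|\le\|\nabla^sZ\|+G/\sqrt\Lambda$. With the enlarged $c_1$, estimate \eqref{eq:test} remains true, and the lemma holds with $15n$ in place of $15$. In the setting of Theorem~\ref{thm:main} we have $G\le R$.
\end{proof}

As $\gamma\to0$, these rates are $\gamma$ times a factor which degenerates with $\Lambda$. On closed surfaces that factor can be removed.

\begin{theorem}[Universal rate on surfaces]\label{thm:surface}
Let $M$ be a closed connected surface. Consider the fibre lay-down model with any smooth potential, or the Langevin dynamic with constant potential. There is $\gamma_0=\gamma_0(M,g,\Phi)>0$ such that for all $\gamma\le\gamma_0$, $f\in H$ and $t\ge0$,
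\[
 \|T_tf-(f,1)\|\le\sqrt6\,e^{-\gamma t/2}\|f-(f,1)\| .
\]
For the fibre lay-down model the rate $\gamma/2=\sigma^2/4$ is optimal. For that model and $n\ge3$, there is no such estimate in which the prefactor and the ratio of the rate to $\gamma$ depend on $n$ only.
\end{theorem}

\subsection{First integrals on surfaces}

In this subsection we work in the setting of the first assertion of Theorem~\ref{thm:surface}.

\begin{lemma}[Poincar\'e inequality for first integrals]\label{lem:first}
If $f\in H$, $\nv f\in L^2(\mu)$ and $Xf=0$ as a distribution, then $\Var_\mu(f)\le\|\nv f\|^2$.
\end{lemma}

\begin{proof}
Both $f_\ev$ and $f_\od$ are first integrals. They are orthogonal, and so are their vertical gradients. For $f_\od$ the claim is \eqref{eq:fibre}, so we may assume that $f$ is even.

Consider the fibre lay-down model. Choose a Borel version of $f$ which is absolutely continuous on almost every fibre $Q_x$, and let $I_x=f(Q_x)$, a compact interval. The flow $\varphi_t$ of $X$ projects to the geodesics of $e^{-2\Phi}g$, parametrised by $g$-arc length. By the Hopf--Rinow theorem, the smooth map $Q_x\times[0,\infty)\to M$ which sends $(v,t)$ to the base point of $\varphi_t(x,v)$ is onto. Being a smooth map between surfaces, it sends null sets to null sets.

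By Fubini's theorem, for almost every $x$ we have $f(\varphi_t(x,v))=f(x,v)$ for almost all $(v,t)$. For such $x$, the interval $I_x$ therefore meets $I_y$ for almost every $y$. It follows that $c_0=\operatorname{ess\,inf}_y\max I_y$ is finite and belongs to almost every $I_x$. So the even function $f-c_0$ vanishes at two antipodal points of almost every fibre. Wirtinger's inequality on the two half circles gives $\|f-c_0\|\le\|\nv f\|$.

Now consider the Langevin dynamic with constant potential. For almost every $r>0$, the function $f_r(x,v)=f(x,rv)$ is a first integral of the geodesic flow on the unit tangent bundle. Let $F_0(r)$ and $F_1(r)$ be its mean and standard deviation. In the $L^2$-norm of that bundle we have $F_0'^2+F_1'^2\le\|\partial_rf_r\|^2$, and $F_1\le\|\nv f_r\|$ by the first part. In polar coordinates on $\R^2$ put $F=F_0(r)+\sqrt2F_1(r)\cos\vartheta$. With respect to the Gaussian measure, $F$ has variance $\Var_\mu(f)$ and Dirichlet energy at most $\|\nv f\|^2$. The Gaussian Poincar\'e inequality finishes the proof.
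\end{proof}

Put $\|w\|_{-1}^2=((1-S)^{-1}w,w)$. The next lemma is a kinetic Poincar\'e inequality in the sense of \cite{AAMN24}; see \cite{BL20} for a related use of H\"ormander's estimate at weak noise. The point here is that the first constant is universal.

\begin{lemma}[Kinetic Poincar\'e inequality]\label{lem:kinetic}
There is $C_0=C_0(M,g,\Phi)>0$ such that $\|u\|^2\le\frac54\|\nv u\|^2+C_0\|Xu\|_{-1}^2$ for all $u\in D_0$.
\end{lemma}

\begin{proof}
Otherwise there are $u_j\in D_0$ with $\|u_j\|=1$, $\|\nv u_j\|^2\le4/5$ and $\|Xu_j\|_{-1}\to0$. H\"ormander's estimate \cite[(3.4)]{Hor67} states that, under the bracket condition, the $H^\delta$-norm of a test function $u$ supported in a fixed compact set is bounded by a multiple of $\|u\|+\|\nv u\|+\|Xu\|_{-1}$, for some $\delta>0$. Applying it after cut-offs, we see that $(u_j)$ is precompact in $L^2_{\mathrm{loc}}$. By \eqref{eq:fibre} it is precompact in $H$. A limit point $u\in H_0$ satisfies $\|u\|=1$, $Xu=0$ and $\|\nv u\|^2\le4/5$. This contradicts Lemma~\ref{lem:first}.
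\end{proof}

\subsection{The rate at weak noise}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $\gamma\le\gamma_0=1/(9\sqrt{C_0})$. Suppose that $u\in D_0$, $\|u\|=1$ and $\|Lu\|\le3\gamma/4$. Then $\|\nv u\|^2\le3/4$ and $\|Xu\|_{-1}\le\|Lu\|+\gamma\|\nv u\|\le2\gamma$. Lemma~\ref{lem:kinetic} gives $1\le15/16+4/81$, which is false. So (H) holds with $s=3\gamma/4$. We apply Lemma~\ref{lem:entropy} with $\lambda=\gamma/2$ and obtain $\mathcal F(f)\le3\|f\|^2$.

We claim that $\mathcal F(f)\ge\|f_\ev\|^2$ on $H_0$. By density we may take $f=(L+\lambda)u$ with $u\in D_0$. On odd functions, the operator $\mathcal N=-\gamma S-\lambda$ satisfies $\lambda\le\mathcal N\le\gamma(1-S)$. We have $f_\ev=Xu_\od+(\gamma S+\lambda)u_\ev$ and $u_\od=\mathcal N^{-1}(Xu_\ev-f_\od)$. Therefore
\begin{align*}
 (Ju,f)&=-\gamma\|\nv u_\ev\|^2+\lambda\|u_\ev\|^2-(u_\od,Xu_\ev+f_\od)\\
 &=(\mathcal N^{-1}f_\od,f_\od)-\bigl[\gamma\|\nv u_\ev\|^2+(\mathcal N^{-1}Xu_\ev,Xu_\ev)-\lambda\|u_\ev\|^2\bigr].
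\end{align*}
The middle term in the bracket is at least $\gamma^{-1}\|Xu_\ev\|_{-1}^2$. By Lemma~\ref{lem:kinetic} and $\gamma^2C_0\le2$, the bracket is nonnegative. So $\lambda(Ju,f)\le\|f_\od\|^2$, which is the claim.

For $f\in D(L)\cap H_0$ it follows that $\|(f_t)_\ev\|^2\le\mathcal F(f_t)\le3\|f\|^2$. By \eqref{eq:norm},
\[
 \frac{\mathrm d}{\mathrm dt}\|f_t\|^2\le\gamma\bigl(2\|(f_t)_\ev\|^2-\|f_t\|^2\bigr)\le\gamma\bigl(6\|f\|^2-\|f_t\|^2\bigr).
\]
Hence $\|f_t\|^2\le6\|f\|^2$, and the decay estimate is proved.

On the unit sphere in $\R^3$ with constant potential, the fibre lay-down operator satisfies $Lx_1=v_1$ and $Lv_1=-x_1-\gamma v_1$. For $\gamma<2$ this produces eigenvalues with real part $-\gamma/2$, so the rate is optimal.

Finally let $n\ge3$ and let $\Phi$ be constant. Join two unit spheres by a short neck of radius $\delta$, to get a metric $\mathrm dr^2+\rho(r)^2g_{\mathbb S^{n-1}}$ with $\rho\le1$ even and $\rho(0)=\delta$. Let $v^\perp$ be the part of $v$ orthogonal to $\partial_r$. Clairaut's integral $p=\rho|v^\perp|$ is at most $\delta$ on $\{r=0\}$. Choose a smooth $\phi$ with values in $[0,1]$, equal to $0$ on $[0,2\delta]$ and to $1$ on $[\sqrt\delta,1]$, with $|\phi'(p)|\le C/(p|\log\delta|)$. Then $f=\operatorname{sign}(r)\phi(p)$ is a smooth first integral in $H_0$, and $\|f\|\to1$ as $\delta\to0$. Since $n\ge3$,
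\[
 \|\nv f\|^2\le\frac{C}{|\log\delta|^2}\int_{|v^\perp|\ge2\delta}|v^\perp|^{-2}\dd\nu\le\frac{C}{|\log\delta|}.
\]
Moreover,
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\|T_tf-f\|^2=-\gamma\|\nv T_tf\|^2+\gamma(\nv T_tf,\nv f)\le\frac\gamma4\|\nv f\|^2 .
\]
So for small $\delta$ and every $\gamma$ we have $\|T_tf\|\ge\|f\|/2$ up to a time of order $|\log\delta|/\gamma$.
\end{proof}

\section{Optimality of the curvature condition}

\begin{theorem}[Failure at the threshold]\label{thm:counter}
For every $n\ge2$ there are a smooth complete metric and a smooth potential on $\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] Conditions (M) and (P) hold. The potential is bounded from below and has bounded gradient and Hessian.
\item[(ii)] The bound \eqref{eq:SR} holds on the whole manifold with $\theta=n/(n-1)$ and some $K$.
\item[(iii)] For both models and all $\gamma,t>0$ we have $\|T_t\|_{H_0\to H_0}=1$.
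\end{enumerate}
\end{theorem}

Thus the range of $\theta$ in Theorems~\ref{thm:main} and~\ref{thm:fld} cannot be enlarged, and \cite[Theorem~3.2]{GM20} does not hold as stated. The obstruction is isoperimetric. The following argument is a kinetic version of M.~Ledoux's proof of Buser's inequality \cite{Led94}.

\begin{lemma}[Decay implies a Cheeger inequality]\label{lem:cheeger}
Assume (M). In both models, every $u\in C_c^\infty(M;[0,1])$ satisfies
\[
 \bigl(1-\|T_t\|_{H_0\to H_0}\bigr)\Var_m(u)\le t\int|\nabla u|\dd m .
\]
\end{lemma}

\begin{proof}
A cut-off in $v$ shows that $u\in D(L)$ and $Lu=\langle v,\nabla u\rangle$. By (D), $0\le T_r^*u\le1$. The left-hand side is therefore at most
\[
 (u-T_tu,u)=-\int_0^t(Lu,T_r^*u)\dd r\le t\int|\langle v,\nabla u\rangle|\dd\mu\le t\int|\nabla u|\dd m .\qedhere
\]
\end{proof}

\subsection{Construction of a spike}

From now on $\theta=n/(n-1)$, and implicit constants depend only on $n$. For small $\delta>0$ put $\epsilon=\delta\exp(-\delta^{-3/2})$. We consider the metric $\mathrm dr^2+\rho(r)^2g_{\mathbb S^{n-1}}$, where for $0\le r\le2$
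\[
 \rho=r\,(y/z)^{\theta/2},\qquad y=(1+r^2/\epsilon^2)^{-1}\le z=(1+r^2/\delta^2)^{-1}.
\]
It is smooth at the pole, because $\rho/r$ is smooth, even and equal to $1$ there. A dot denotes $r\,\mathrm d/\mathrm dr$. For $\tau=\dot\rho/\rho$ we find
\begin{equation}\label{eq:tau}
 \tau=1-\theta(z-y)\in\Bigl[-\frac1{n-1},1\Bigr],\qquad\dot\tau=2\theta(z-y)(1-z-y).
\end{equation}
On $[1,2]$ we have $\tau=1+O(\delta^2)$ and $\dot\tau=O(\delta^2)$, and $\rho(2)$ is tiny. So we can extend $\rho$ smoothly to an interval $[0,r_*+1]$ in such a way that
\[
 \tfrac14\le(\log\rho)'\le2\ \text{ and }\ |(\log\rho)''|\lesssim1\ \text{ for }r\ge1,\qquad\rho=1+r-r_*\ \text{ for }r\ge r_*-\tfrac14 .
\]
For instance, keep $(\log\rho)'=1$ on an interval of suitable length. We call the resulting ball $\Sigma_\delta$. Its collar $\{r\ge r_*\}$ is the Euclidean annulus with radii $1$ and $2$.

\begin{lemma}[Curvature of the spike]\label{lem:spikecurv}
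The bound \eqref{eq:SR} holds on $\{r<2\}$ with $K=0$. On $\{r\ge1\}$ we have $\varrho\gtrsim-1$.
\end{lemma}

\begin{proof}
The radial Ricci curvature is $-(n-1)\rho''/\rho$. The tangential one exceeds it by $(n-2)(\rho^{-2}+(\log\rho)'')$. This gives the second claim.

For $r\le2$ we have $(\log\rho)''=(\dot\tau-\tau)/r^2$. By \eqref{eq:tau} and Bernoulli's inequality,
\[
 \tau-\dot\tau\le1+\theta(z-y)\le(z/y)^\theta=r^2/\rho^2 .
\]
So the radial curvature is the least one, and $r^2\varrho=(n-1)(\tau-\tau^2-\dot\tau)$. Put
\[
 w=r^{1/n}\rho^{-(n-1)^2/n},\qquad\upsilon=\dot w/w=\bigl(1-(n-1)^2\tau\bigr)/n .
\]
Then $r^2\Delta w/w=\dot\upsilon+\upsilon(\upsilon-1+(n-1)\tau)$. Here $\theta\dot\upsilon=-(n-1)\dot\tau$ and $\theta(\upsilon-1+(n-1)\tau)=\tau-1$. The terms with $\dot\tau$ cancel, and by \eqref{eq:tau}
\[
 r^2\Bigl(\varrho-\theta\frac{\Delta w}w\Bigr)=\frac{(1-\tau)(1+(n-1)\tau)}n\ge0 .
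\]
For $\phi\in C_c^\infty(\{0<r<2\})$ we have
\[
 \int\Bigl(|\nabla\phi|^2+\frac{\Delta w}w\phi^2\Bigr)\dd\vol=\int w^2|\nabla(\phi/w)|^2\dd\vol\ge0 .
\]
Hence \eqref{eq:SR} holds for such $\phi$. The pole has zero capacity since $n\ge2$, so it holds on $\{r<2\}$.
\end{proof}

\begin{lemma}[Spectral gap and bottleneck]\label{lem:spikegap}
We have $\vol(\Sigma_\delta)\lesssim1$, and $\int\phi^2\dd\vol\lesssim\int|\nabla\phi|^2\dd\vol$ for all Lipschitz $\phi$ vanishing on $\partial\Sigma_\delta$. Moreover there is $u\in C_c^\infty(\{r<2\};[0,1])$ with
\[
 \int|\nabla u|\dd\vol\lesssim\sqrt\delta\int u^2\dd\vol .
\]
\end{lemma}

\begin{proof}
Put $A=(\delta/\epsilon)^n\rho^{n-1}$. On $[0,2]$ this equals $r^{n-1}\bigl((\delta^2+r^2)/(\epsilon^2+r^2)\bigr)^{n/2}$. Hence
\[
 A\asymp(\delta/\epsilon)^nr^{n-1}\ \text{on }[0,\epsilon],\qquad A\asymp\delta^n/r\ \text{on }[\epsilon,\delta],\qquad A\asymp r^{n-1}\ \text{on }[\delta,2].
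\]
Let $V(r)=\int_0^rA$ and $W(r)=\int_r^{r_*+1}A^{-1}$. Then $V(\delta)\asymp\delta^n\log(\delta/\epsilon)=\delta^{n-3/2}$. For $r\ge2$ the exponential growth of $A$ gives $V\lesssim A$ and $W\lesssim1/A$. In particular $\vol(\Sigma_\delta)\lesssim\rho(r_*+1)^{n-1}\lesssim1$.

Further, $W(\epsilon)\lesssim\delta^{2-n}|\log\delta|$, so $V(\delta)W(\epsilon)\lesssim\sqrt\delta\,|\log\delta|\lesssim1$. This bounds $VW$ on $[\epsilon,\delta]$. On $[\delta,2]$ we have $V-V(\delta)\lesssim r^n$ and $W\lesssim r^{1-n}$. On $[0,\epsilon]$ we have $V\lesssim(\delta r/\epsilon)^n$ and $W-W(\epsilon)\lesssim\epsilon(\epsilon/\delta)^nr^{1-n}$. Altogether $\sup VW\lesssim1$. Muckenhoupt's criterion \cite{Muc72} states that $\int\phi^2A\le4\sup(VW)\int\phi'^2A$ if $\phi(r_*+1)=0$. We apply it along each ray.

Finally take $u=u(r)$ equal to $1$ for $r\le\delta$ and to $0$ for $r\ge2\delta$, with $|u'|\le2/\delta$. Then $\int|u'|A\lesssim\delta^{n-1}$ and $\int u^2A\ge V(\delta)\asymp\delta^{n-3/2}$.
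\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $x_j=(8j,0,\dots,0)$ and choose small $\delta_j\to0$. Replace the Euclidean ball $B(x_j,2)$ by $\Sigma_{\delta_j}$, identifying the collar with $B(x_j,2)\setminus B(x_j,1)$. The resulting manifold $M$ is diffeomorphic to $\R^n$. It is complete, since each spike is compact and a divergent path crosses infinitely many Euclidean shells of a fixed width.

Modify $\sqrt{1+|x|^2}$ inside the balls $B(x_j,3)$ so that it becomes constant on each $B(x_j,2)$. This can be done by adding a smooth function that is bounded together with its first two derivatives. We get a function $\Phi$ on $M$ which is constant on each spike. It is bounded from below and has bounded gradient and Hessian. The spikes have bounded volume, so after adding a constant $m$ is a probability measure.

We check (P1). On Euclidean space, $e^{-\Phi}\dd x$ satisfies a Poincar\'e inequality, being a bounded perturbation of a log-concave measure \cite{BBCG08}. Let $u\in C_c^\infty(M)$ and $M'=\R^n\setminus\bigcup_jB(x_j,1)$. Extend $u|_{M'}$ into each Euclidean ball $B(x_j,1)$, with Dirichlet energy bounded by a fixed multiple of that on the collar. The Euclidean inequality gives a constant $u_0$ with
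\[
 \int_{M'}(u-u_0)^2\dd m\lesssim\int|\nabla u|^2\dd m .
\]
On each spike apply Lemma~\ref{lem:spikegap} to $\min\{1,r_*+1-r\}(u-u_0)$. The cut-off only produces the integral of $(u-u_0)^2$ over the collar, which lies in $M'$. Multiplying by the constant value of $e^{-\Phi}$ and summing over $j$ gives $\int(u-u_0)^2\dd m\lesssim\int|\nabla u|^2\dd m$. This proves (i).

For (ii) choose smooth $\chi_1,\chi_2$ with bounded gradients and $\chi_1^2+\chi_2^2=1$. Let $\chi_1$ be supported in the union of the sets $\{r<2\}$, and let $\chi_2$ vanish on the sets $\{r\le1\}$. Then
\[
 |\nabla\phi|^2=\sum_{i=1,2}\bigl(|\nabla(\chi_i\phi)|^2-|\nabla\chi_i|^2\phi^2\bigr),
\]
and the two parts of Lemma~\ref{lem:spikecurv} give \eqref{eq:SR} on $M$.

For (iii) let $u_j$ be the function of Lemma~\ref{lem:spikegap} on the $j$th spike. Since $m(\supp u_j)\to0$, we have $\Var_m(u_j)\sim\|u_j\|^2$. Hence $\int|\nabla u_j|\dd m\big/\Var_m(u_j)\lesssim\sqrt{\delta_j}\to0$, and Lemma~\ref{lem:cheeger} gives $\|T_t\|_{H_0\to H_0}=1$.
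\end{proof}

\begin{remark}
Assume (M), and \eqref{eq:SRN} on all of $M$ with $k<1$. Lemma~\ref{lem:cheeger} and Cheeger's inequality show that (P1) is then also necessary for exponential decay of the Langevin semigroup. Conversely, \eqref{eq:global} with $\gamma=\sqrt{\Lambda+K}$ and Lemma~\ref{lem:cheeger} give Buser's inequality in the form
\[
 \frac{(1-k)^2\Lambda}{\sqrt{\Lambda+K}}\,\Var_m(u)\le C\int|\nabla u|\dd m,\qquad u\in C_c^\infty(M;[0,1]),
\]
with an absolute constant $C$. Compare \cite{CR18} for Buser's inequality under Kato-type conditions.
\end{remark}

\end{document}
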